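# The $L^p$ Dirichlet Problem for Elliptic Systems via Lipschitz Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that on a bounded Lipschitz domain in $\mathbb R^n$, $n\ge 4$, the Dirichlet problem for a symmetric second order elliptic system with constant coefficients is well posed in $L^p$ for $2-\varepsilon<p<\frac{2(n-1)}{n-3}+\varepsilon$. We give a short proof that works with operators on the boundary. It combines a commutator estimate for the inverse of the single layer potential with a Lipschitz truncation of the data, and it uses no reverse Hölder or good-$\lambda$ inequality. The same estimate solves the regularity problem in the dual range.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain whose boundary is connected, and $(\mathcal Lu)^\alpha=-a_{ij}^{\alpha\beta}\partial_i\partial_ju^\beta$ for $u=(u^1,\dots,u^m)$. The coefficients are real numbers with $a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}$, and for some $\mu>0$ they obey the Legendre–Hadamard condition

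$$
\mu|\xi|^2|\eta|^2\le a_{ij}^{\alpha\beta}\xi_i\xi_j\eta^\alpha\eta^\beta\le\mu^{-1}|\xi|^2|\eta|^2,\qquad \xi\in\mathbb R^n,\ \eta\in\mathbb R^m. \tag{1.1}
$$

For $P\in\partial\Omega$ put $\gamma(P)=\{x\in\Omega:|x-P|<2\operatorname{dist}(x,\partial\Omega)\}$ and $(u)^*(P)=\sup_{\gamma(P)}|u|$. Given $f\in L^p(\partial\Omega)$, the Dirichlet problem asks for $u$ with

$$
\mathcal Lu=0\ \text{ in }\Omega,\qquad u\to f\ \text{ nontangentially a.e.},\qquad (u)^*\in L^p(\partial\Omega). \tag{1.2}
$$

Our aim is a simpler proof of the following theorem of Shen [S1].

**Theorem 1.3.** *Let $n\ge4$. There is $\varepsilon=\varepsilon(n,m,\mu,\Omega)>0$ such that for $2-\varepsilon<p<\frac{2(n-1)}{n-3}+\varepsilon$ and every $f\in L^p(\partial\Omega)$, problem (1.2) has exactly one solution, and $\|(u)^*\|_p\le C\|f\|_p$.*

The proof also yields the companion theorem of [S1]. Let $\nabla_t$ be the tangential gradient, write $Df=(f,\nabla_tf)$, and let $L^q_1(\partial\Omega)$ be the Sobolev space with norm $\|Df\|_q$.

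**Theorem 1.4.** *Let $n\ge4$. There is $\varepsilon_1=\varepsilon_1(n,m,\mu,\Omega)>0$ such that for $\frac{2(n-1)}{n+1}-\varepsilon_1<q<2+\varepsilon_1$ and every $f\in L^q_1(\partial\Omega)$, exactly one solution of $\mathcal Lu=0$ in $\Omega$ has nontangential boundary values $f$ and $(\nabla u)^*\in L^q(\partial\Omega)$. It is a single layer potential, and $\|(\nabla u)^*\|_q\le C\|\nabla_tf\|_q$.*

For harmonic functions, the maximum principle carries Dahlberg's $L^2$ estimate [D] to all $p>2$. For systems, exponents near $2$ were treated in [DKV, FKV, F, G] by layer potentials, following Verchota [V] and using the theorem of Coifman, McIntosh and Meyer [CMM]. Dahlberg and Kenig [DK] reached all $p>2$ when $n=3$.

For $n\ge4$, the argument of [S1] has two parts. The first is a reverse Hölder inequality for $(u)^*$ when $u$ vanishes on a surface cube. It uses the regularity problem on a family of subdomains, the boundary Caccioppoli inequality, higher integrability of $\nabla u$, and fractional integration. The second is a stopping time argument, inspired by [CP], which gives a good-$\lambda$ inequality. Theorem 1.4 then requires area integral estimates and a further localization to starshaped domains. The later treatments and extensions that we know of [S2, S3, KS, S5] keep this two-part scheme.

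We use neither part. Let $T$ be the inverse of the single layer potential on $\partial\Omega$. Both theorems follow quickly from the estimate

$$
\|Tf\|_q\le C\|Df\|_q\qquad\text{for all Lipschitz } f, \tag{1.5}
$$

with $q=p'$ in the case of Theorem 1.3. This estimate is known for $s\le q\le s'$, for some $s<2$. To go below $s$, we first show that the commutator of $T$ with a Lipschitz function $\rho$ is bounded on $L^s$. Taking $\rho=\operatorname{dist}(\cdot,F)$ gives

$$
\int_F|Tb|^s\,d\sigma\le C\int_{\partial\Omega\setminus F}\Big(\frac{|b|}{\operatorname{dist}(\cdot,F)}\Big)^s d\sigma\qquad\text{if } b=0\text{ on }F. \tag{1.6}
$$

We then let $F$ be the set where a maximal function of $Df$ is at most $\lambda$, and write $f=g+b$, where $g$ is a Lipschitz extension of $f|_F$. The known estimate handles $g$, and (1.6) handles all of $b$ at once. This bounds the distribution function of $Tf$ in terms of the data alone. There are no cubes to select and no term to absorb.

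Beyond textbook real analysis, there are two inputs, both stated in Section 2. One is the theory for exponents near $2$, which is also the starting point of [S1]. The other is the Coifman–McIntosh–Meyer theorem, on which that theory rests. We apply it to a Lipschitz graph of codimension two as well as to $\partial\Omega$.

The individual ideas have precedents.

- Commutators with Lipschitz functions go back to Calderón [C]. For the Dirichlet-to-Neumann map of a Lipschitz domain, the $L^2$ commutator estimate was proved in [KLS, S4] by Dahlberg's bilinear estimate. The algebraic reduction that opens the proof of Lemma 2.7 is suggested, but not carried out, in the introduction of [S4].
- Lipschitz truncation is classical; see [AF]. Auscher [A] used a decomposition of this kind to gain one Sobolev exponent for square roots of elliptic operators. His argument is the model for Lemma 2.14, where (1.6) takes the place of off-diagonal estimates.
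- Lemma 2.11 is a variant of Hedberg's inequality [H]; compare also [Fr].
- The duality between the regularity and Dirichlet problems is in [V, KS].

What we add is (1.6) and the observation that it gives the whole of Shen's range. We do not treat the polyharmonic equation, which is also studied in [S1].

Section 2 contains the proof of Theorem 1.3, and Section 3 that of Theorem 1.4.

## 2. The Dirichlet Problem

Function spaces and unmarked integrals are taken over $\partial\Omega$ with surface measure $\sigma$. We write $\Delta(x,R)=B(x,R)\cap\partial\Omega$ for $x\in\partial\Omega$. Lipschitz constants refer to the Euclidean distance. Constants $C$ depend only on $n,m,\mu,\Omega$ and the exponents involved. We use freely that $Db=0$ a.e. on the zero set of a Lipschitz function $b$.

The fundamental solution $\Gamma$ of $\mathcal L$ is a symmetric matrix, smooth away from $0$, even, and homogeneous of degree $2-n$. Set

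$$
\mathcal S\phi(x)=\int\Gamma(x-y)\phi(y)\,d\sigma(y),\qquad x\in\Omega, \tag{2.1}
$$

and let $S\phi$ be given by the same integral for $x\in\partial\Omega$. We quote two results.

**Theorem 2.2** (Coifman–McIntosh–Meyer). *Let $1<q<\infty$.*

*(a) The operator $S:L^q\to L^q_1$ is bounded. For $\phi\in L^q$, we have $\mathcal S\phi\to S\phi$ nontangentially a.e., and $\|(\mathcal S\phi)^*\|_q+\|(\nabla\mathcal S\phi)^*\|_q\le C\|\phi\|_q$.*

*(b) Let $\rho:\partial\Omega\to\mathbb R$ be $1$-Lipschitz, and let $K\in C^\infty(\mathbb R^{n+1})$ be odd, with $|\nabla^jK(Z)|\le C_j|Z|^{1-n-j}$ for all $j\ge0$. Then the operator with kernel $K(x-y,\rho(x)-\rho(y))$ is bounded on $L^q$, with a bound depending only on $q$, $\Omega$ and the $C_j$.*

For (a), see [CMM, V, G]. Part (b) is the boundedness of odd singular integrals on $(n-1)$-dimensional Lipschitz graphs; see [Da, Section II.6] or [T, Theorem 1.3]. It is applied in each coordinate patch to the surface $\{(x,\rho(x)):x\in\partial\Omega\}\subset\mathbb R^{n+1}$.

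**Theorem 2.3** (Gao). *There is $s=s(n,m,\mu,\Omega)\in(1,2)$ with the following properties. The operator $S:L^q\to L^q_1$ is invertible for $s\le q\le s'$. For $s\le p\le2$, problem (1.2) is uniquely solvable, with $\|(u)^*\|_p\le C\|f\|_p$.*

See [G]. Invertibility for $q$ near $2$ follows from the case $q=2$ and Theorem 2.2(a), because invertibility is an open condition on complex interpolation scales (Shneiberg's theorem; see [KM]).

Fix this $s$, and let $T=S^{-1}:L^2_1\to L^2$. The spaces $L^q$ are nested, so the inverses for different $q$ agree, and

$$
\|Tf\|_q\le C\|Df\|_q\qquad\text{for } f\in L^2_1\cap L^q_1,\quad s\le q\le s'. \tag{2.4}
$$

We start with the dual form of (1.5), which will be used twice.

**Lemma 2.5.** *Suppose that (1.5) holds for some $q\in(1,\infty)$. For every Lipschitz $f$ there is $H$ with $\|H\|_{q'}\le C\|f\|_{q'}$ and*

$$
\int Tf\cdot g\,d\sigma=\int H\cdot Dg\,d\sigma\qquad\text{for all Lipschitz } g. \tag{2.6}
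$$

*Proof.* Since $S$ is symmetric, so is $T$. Hence
$$\Big|\int Tf\cdot g\,d\sigma\Big|=\Big|\int f\cdot Tg\,d\sigma\Big|\le C\|f\|_{q'}\|Dg\|_q .$$
Extend the functional $Dg\mapsto\int Tf\cdot g\,d\sigma$ to $L^q$ by the Hahn–Banach theorem, and let $H\in L^{q'}$ represent it. ∎

**Lemma 2.7.** *If $\rho:\partial\Omega\to\mathbb R$ is $1$-Lipschitz and $f$ is Lipschitz, then $\|T(\rho f)-\rho\,Tf\|_s\le C\|f\|_s$.*

*Proof.* Put $\phi=Tf$ and $w=\rho\,S\phi-S(\rho\phi)\in L^2_1$. Then $Tw=T(\rho f)-\rho\,Tf$. By (2.4), it suffices to show that $\|Dw\|_s\le C\|f\|_s$.

Fix a smooth radial function $\chi$ that vanishes near $0$ and equals $1$ outside the unit ball. For $\tau>0$ set
$$\Gamma_\tau(z)=\chi(z/\tau)\Gamma(z),\qquad k_\tau(x,y)=(\rho(x)-\rho(y))\,\Gamma_\tau(x-y),$$
and let $w_\tau(x)=\int k_\tau(x,y)\phi(y)\,d\sigma(y)$. The function $\Gamma_\tau$ is smooth and even, and $|\nabla^j\Gamma_\tau(z)|\le C_j|z|^{2-n-j}$ uniformly in $\tau$. By Schur's test, $w_\tau\to w$ in $L^2$ as $\tau\to0$.

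Let $H$ be given by Lemma 2.5 with $q=s'$, so that $\|H\|_s\le C\|f\|_s$. Applying (2.6) to the rows of $k_\tau(x,\cdot)$ gives
$$w_\tau(x)=\int D_yk_\tau(x,y)\cdot H(y)\,d\sigma(y).$$
As a function of $x$, the kernel is $\rho(x)$ times a smooth function plus another smooth function, with bounds uniform in $y$. We may therefore differentiate under the integral:
$$Dw_\tau(x)=\int D_xD_yk_\tau(x,y)\cdot H(y)\,d\sigma(y).$$

The entries of $D_xD_yk_\tau$ that involve at most one derivative are bounded by $C|x-y|^{2-n}$. Since $\partial\Omega$ has dimension $n-1$, they define bounded operators on $L^s$ by Schur's test.

For the other entries, let $\pi(x)$ be the orthogonal projection onto the tangent plane at $x$. With $\Gamma_\tau$ and its derivatives evaluated at $x-y$, the product rule gives

$$
\begin{aligned}
-(\nabla_{t,x})_i(\nabla_{t,y})_j\,k_\tau
={}&\pi_{ia}(x)\,(\nabla_t\rho)_j(y)\,\partial_a\Gamma_\tau
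+(\nabla_t\rho)_i(x)\,\pi_{jc}(y)\,\partial_c\Gamma_\tau\\
&+\pi_{ia}(x)\,\pi_{jc}(y)\,(\rho(x)-\rho(y))\,\partial_a\partial_c\Gamma_\tau .
\end{aligned} \tag{2.8}
$$

The entries of $\pi$ and $\nabla_t\rho$ are bounded by $1$, and each depends on $x$ alone or on $y$ alone. The remaining factors have the form $K(x-y,\rho(x)-\rho(y))$, with
$$K(z,h)=\zeta(h/|z|)\,\partial_a\Gamma_\tau(z)\qquad\text{or}\qquad K(z,h)=\zeta(h/|z|)\,h\,\partial_a\partial_c\Gamma_\tau(z).$$
Here $\zeta\in C_0^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. Both kernels are smooth and odd on $\mathbb R^{n+1}$. Since $|h|\le2|z|$ on their supports, they satisfy the bounds of Theorem 2.2(b) uniformly in $\tau$.

Thus $\|Dw_\tau\|_s\le C\|H\|_s\le C\|f\|_s$. By weak compactness in $L^s_1$, the same bound holds for $w$. ∎

**Lemma 2.9.** *Estimate (1.6) holds for every nonempty closed set $F\subset\partial\Omega$ and every Lipschitz $b$ that vanishes on $F$.*

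*Proof.* Let $\rho=\operatorname{dist}(\cdot,F)$ and $b_\tau=\rho b/(\rho+\tau)$ for $\tau>0$. Apply Lemma 2.7 to $f=b/(\rho+\tau)$. Since $\rho\,Tf=0$ on $F$,
$$\int_F|Tb_\tau|^s\,d\sigma\le C\int_{\partial\Omega\setminus F}(|b|/\rho)^s\,d\sigma .$$

The difference $b-b_\tau=\tau b/(\rho+\tau)$ vanishes on $F$. Off $F$ we have $|b|\le\operatorname{Lip}(b)\,\rho$, so $|D(b-b_\tau)|\le C_b\,\tau/(\rho+\tau)$, with $C_b$ independent of $\tau$. By dominated convergence, $b_\tau\to b$ in $L^s_1$. Then $Tb_\tau\to Tb$ in $L^s$ by (2.4). ∎

The next lemma is the source of the dimensional exponent. For $r>1$ and Lipschitz $f$, define

$$
G(x)=\sup_{\Delta\ni x}\Big(\frac1{\sigma(\Delta)}\int_\Delta|Df|^r\,d\sigma\Big)^{1/r}, \tag{2.10}
$$

where the supremum is over open surface balls containing $x$. The function $G$ is lower semicontinuous, $|f|\le G$ everywhere, and $|Df|\le G$ a.e. By the maximal theorem, $\|G\|_q\le C\|Df\|_q$ for $q>r$.

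**Lemma 2.11.** *Suppose that $0<\theta<1$ and $(1-\theta)(n-1)<r$. If $x,y\in\partial\Omega$ and $G(y)\le G(x)$, then*

$$
|f(x)-f(y)|\le C\,|x-y|\,G(x)^\theta G(y)^{1-\theta}. \tag{2.12}
$$

*Proof.* Let $R=|x-y|>0$. For a suitable $\kappa=\kappa(\Omega)>1$ we have the standard potential estimate

$$
|f(x)-f(y)|\le C\sum_{z\in\{x,y\}}\int_{\Delta(z,\kappa R)}\frac{|Df(P)|}{|z-P|^{n-2}}\,d\sigma(P). \tag{2.13}
$$

To see this, recall that $|v(z)-v_B|\le C\int_B|\nabla v(\xi)|\,|z-\xi|^{2-n}d\xi$ when $v$ is Lipschitz on a ball $B\subset\mathbb R^{n-1}$, $v_B$ is its mean, and $z\in B$ [GT, Lemma 7.16]. If $R$ is small, apply this in graph coordinates to one ball of radius $2R$ containing both points. Otherwise, use a ball of fixed radius about each point, and bound the two means using $|f|\le|Df|$.

Let $A_k(z)$ be the mean of $|Df|$ over $\Delta(z,2^{-k}\kappa R)$. Splitting the integrals in (2.13) into annuli gives
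$$|f(x)-f(y)|\le CR\sum_{k\ge0}2^{-k}\big(A_k(x)+A_k(y)\big).$$
We have $A_k(y)\le G(y)\le G(x)^\theta G(y)^{1-\theta}$ and $A_k(x)\le G(x)$. Since $y\in\Delta(x,\kappa R)$, Hölder's inequality also gives $A_k(x)\le C2^{k(n-1)/r}G(y)$. Hence
$$A_k(x)\le C\,2^{k(1-\theta)(n-1)/r}\,G(x)^\theta G(y)^{1-\theta}.$$
The series converges because $(1-\theta)(n-1)<r$. ∎

We can now extend (2.4) below $s$.

**Lemma 2.14.** *Estimate (1.5) holds whenever*

$$
1<q\le s'\qquad\text{and}\qquad\frac1q<\frac1s+\frac1{n-1}. \tag{2.15}
$$

*Proof.* By (2.4) we may assume that $q<s$. Condition (2.15) says that $1-\frac q{n-1}<\frac qs$. We can therefore choose $\theta\in(0,1)$, and then $r>1$, with
$$\theta s<q,\qquad(1-\theta)(n-1)<r<q .$$
Let $f$ be Lipschitz and define $G$ by (2.10). We claim that for every $\lambda>0$,

$$
\sigma\{|Tf|>\lambda\}\le C\int_{\{G\le\lambda\}}\Big(\frac G\lambda\Big)^{s}d\sigma+C\int_{\{G>\lambda\}}\Big(\frac G\lambda\Big)^{\theta s}d\sigma . \tag{2.16}
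$$

Let $F$ be the closed set $\{G\le\lambda\}$. The last integral is at least $\sigma(\partial\Omega\setminus F)$, so we may assume that $F\neq\emptyset$.

On $F$ we have $|f|\le\lambda$, and $f$ is $C\lambda$-Lipschitz there by (2.12). Extend each component of $f|_F$ to $\partial\Omega$ with the same Lipschitz constant, and truncate it at $\pm\lambda$. The resulting function $g$ equals $f$ on $F$, and so
$$|Dg|\le C\min(G,\lambda)\quad\text{a.e.}$$

Let $b=f-g$. If $x\notin F$ and $y$ is a nearest point of $F$, then $G(y)\le\lambda<G(x)$, and (2.12) gives
$$|b(x)|\le|f(x)-f(y)|+|g(y)-g(x)|\le C\operatorname{dist}(x,F)\,G(x)^\theta\lambda^{1-\theta}.$$
Applying (2.4) to $g$ and (1.6) to $b$, we obtain
$$\int_F|Tf|^s\,d\sigma\le C\int_FG^s\,d\sigma+C\lambda^{(1-\theta)s}\int_{\partial\Omega\setminus F}G^{\theta s}\,d\sigma .$$
Since $\sigma\{|Tf|>\lambda\}\le\sigma(\partial\Omega\setminus F)+\lambda^{-s}\int_F|Tf|^s\,d\sigma$, this proves (2.16).

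Multiply (2.16) by $q\lambda^{q-1}$ and integrate in $\lambda$. Because $\theta s<q<s$ and $r<q$,
$$\|Tf\|_q^q\le C\int\Big(G^s\int_G^\infty\lambda^{q-s-1}d\lambda+G^{\theta s}\int_0^G\lambda^{q-\theta s-1}d\lambda\Big)d\sigma\le C\|G\|_q^q\le C\|Df\|_q^q. \qquad ∎$$

**Proof of Theorem 1.3.** Theorem 2.3 covers $s\le p\le2$. It also gives uniqueness for $p>2$, since $L^p\subset L^2$. We prove existence and the estimate for all $p\in(2,\infty)$ with

$$
\frac1p>\frac1{s'}-\frac1{n-1}. \tag{2.17}
$$

As $s'>2$, the right side is strictly less than $\frac{n-3}{2(n-1)}$. So this gives the stated range, with $\varepsilon$ depending only on $n$ and $s$.

By (2.17), the exponent $q=p'$ satisfies (2.15). Suppose first that $f$ is Lipschitz, and put $u=\mathcal S(Tf)$. Then $\mathcal Lu=0$, and $u\to f$ nontangentially a.e. Lemmas 2.14 and 2.5 provide $H$ satisfying (2.6), with $\|H\|_p\le C\|f\|_p$.

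Write $H=(H_0,H_1,\dots,H_n)$ to match $Dg=(g,\nabla_tg)$. For $x\in\Omega$, apply (2.6) to the rows of $\Gamma(x-\cdot)$. This gives
$$u=\mathcal SH_0-\sum_{i,j=1}^n\partial_j\,\mathcal S(\pi_{ij}H_i)\qquad\text{in }\Omega .$$
Theorem 2.2(a) now yields $\|(u)^*\|_p\le C\|H\|_p\le C\|f\|_p$.

For general $f\in L^p$, take Lipschitz functions $f_k\to f$ in $L^p$, with solutions $u_k$. The estimate, applied to differences, shows that $u_k$ converges locally uniformly to a solution $u$ of $\mathcal Lu=0$. By Fatou's lemma, $\|(u)^*\|_p\le C\|f\|_p$ and $\|(u-u_k)^*\|_p\le C\|f-f_k\|_p$. Finally, for a.e. $P$,
$$\limsup_{\gamma(P)\ni x\to P}|u(x)-f(P)|\le(u-u_k)^*(P)+|f_k(P)-f(P)| .$$
The right side tends to $0$ in $L^p$, so $u\to f$ nontangentially a.e. ∎

**Remark 2.18.** The proof applies unchanged when $n=3$. In that case (2.17) holds for every $p\in(2,\infty)$.

## 3. The Regularity Problem

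Existence is now immediate from Lemma 2.14. Uniqueness is reduced to the Dirichlet problem, as in [S1].

**Proof of Theorem 1.4.** Since $s<2<s'$, we can choose $\varepsilon_1>0$ so that every $q$ in the stated range satisfies (2.15). Lipschitz functions are dense in $L^q_1$, so by Lemma 2.14 the operator $T$ extends to a bounded right inverse of $S:L^q\to L^q_1$. By Theorem 2.2(a), $u=\mathcal S(Tf)$ is a solution with boundary values $f$, and

$$
\|(\nabla u)^*\|_q\le C\|Df\|_q . \tag{3.1}
$$

For uniqueness, let $v$ be a solution with zero boundary values and $(\nabla v)^*\in L^q$. Let $x\in\gamma(P)$ be close to the boundary, at distance $\delta$. In graph coordinates at $P$, consider the points $x_h=x+he_n$ for $0\le h\le c$, where $c=c(\Omega)>0$ is small.

The distance from $x_h$ to $\partial\Omega$ is comparable to $\delta+h$. Hence $x_h\in\gamma(Q)$ for all $Q$ in a surface ball of radius comparable to $\delta+h$, contained in $\Delta(P,C(\delta+h))$. Therefore
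$$|\nabla v(x_h)|\le C(\delta+h)^{1-n}\int_{\Delta(P,C(\delta+h))}(\nabla v)^*\,d\sigma .$$
Integrating in $h$, we find a fixed compact set $\Omega_0\subset\Omega$ such that

$$
(v)^*(P)\le\sup_{\Omega_0}|v|+C\int\frac{(\nabla v)^*(Q)}{|P-Q|^{n-2}}\,d\sigma(Q). \tag{3.2}
$$

Since $\frac1q-\frac1s<\frac1{n-1}$, Young's inequality shows that $(v)^*\in L^s$. Thus $v=0$ by Theorem 2.3.

Finally, let $\bar f$ be the mean of $f$. By uniqueness, the solution with data $f-\bar f$ is $u-\bar f$. Applying (3.1) to it, and using Poincaré's inequality on the connected surface $\partial\Omega$, gives $\|(\nabla u)^*\|_q\le C\|\nabla_tf\|_q$. ∎
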